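\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\W}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Sc}{\mathrm{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ck}{\mathcal{CK}}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Conformal Killing 2-forms on 4-dimensional Lie groups]
{Conformal Killing 2-forms on 4-dimensional Lie groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

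\begin{abstract}
We give a short proof of the theorem of Andrada, Barberis and Moroianu on
conformal Killing 2-forms of left invariant metrics in dimension 4. The Killing
connections of the original argument are replaced by one curvature identity and
a scalar linear differential equation. We also determine the one dimension left
open by the theorem: on the half-conformally flat groups $G(1,b)$, the self-dual
conformal Killing forms make up a 6-dimensional space.
\end{abstract}

\maketitle

\section{Introduction}

A differential form on a Riemannian manifold is a {\em conformal Killing form}
if it solves a certain conformally invariant first order equation, which in
degree one describes conformal vector fields. The general theory is developed in
\cite{uwe}. Co-closed solutions of degree 2 on 4-manifolds are the subject of
\cite{gm}, and left invariant solutions on Lie groups are surveyed in \cite{ho}.

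A.~Andrada, M.~L.~Barberis and A.~Moroianu \cite[Theorem 5.2]{abm} described the
simply connected 4-dimensional Lie groups with left invariant metric which carry
a non-zero conformal Killing 2-form, invariant or not. They also found the
dimension of the space of such forms, except for one family. Their proof relies
on the Killing connection of \cite{uwe}, on the resulting unique continuation
property, on Kuiper's theorem and on the form of the Weyl tensor of a K\"ahler
surface. Its longest part concerns the complex hyperbolic plane: the equation is
prolonged explicitly, a connection of rank 8 is shown to be flat, and every
solution is shown to come from a parallel section.

In this note we prove their result, Theorem \ref{main} below, without any of
these ingredients. As in \cite{abm}, the lists of conformally flat and
half-conformally flat groups which appear in the statement are taken from
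S.~Maier \cite{maier} and from V.~De Smedt and S.~Salamon \cite{ds}. Apart from
these two papers, we use only textbook Riemannian geometry.

Here is the plan of the proof. A self-dual conformal Killing form $\omega$ has an
associated vector field $\xi$, and one differentiation shows that $A:=\n\xi$
satisfies
$$\RR([\omega,\alpha])=\alpha A+A^t\alpha
\qquad\text{for every self-dual }\alpha,$$
where $\RR$ is the curvature operator. On a Lie group with $\W^+\neq0$, this
identity forces $\omega$ to be a function $u$ times a fixed left invariant form.
The conformal Killing equation then gives $2\,\dd u=u\theta$ for a fixed 1-form
$\theta$, so there is at most one solution up to scale. On an Einstein manifold
with $\W^+=0$ and non-zero scalar curvature, the same identity shows that
$\omega\mapsto\xi$ is a bijection onto the Killing vector fields. The dimensions
$8$ and $20$ in the theorem are thus those of $\mathfrak{su}(2,1)$ and
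$\mathfrak{so}(5)\oplus\mathfrak{so}(5)$. In Proposition \ref{six}, which is not
needed for the main theorem, we use the identity once more to treat the remaining
family.

The local facts of Section \ref{local} are known, although we prove all of them.
The link with K\"ahler metrics is due to M.~Pontecorvo \cite{pontecorvo}. The
identity above is a tensorial form of the integrability conditions for Killing
spinors of valence two. These conditions, with their consequences for $\W^+$ and
for Einstein metrics, are given by M.~Dunajski and P.~Tod
\cite[Sections 2 and 3.2]{dt}. The correspondence with Killing fields is familiar
from quaternionic K\"ahler geometry \cite{salamon}; see \cite{tod} for dimension
4. Our contribution is the resulting short route to Theorem \ref{main}, together
with Proposition \ref{six}.

\section{Preliminaries}

The facts collected in this section are standard, see e.g.\ \cite{besse}.

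\subsection{Linear algebra in dimension four}

On an oriented 4-dimensional Euclidean space $E$ we make no distinction between
vectors and 1-forms, nor between 2-forms and skew-symmetric endomorphisms. Thus
$\alpha(X,Y)=\la\alpha X,Y\ra$ and $(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X$. The
scalar product $\la\alpha,\beta\ra:=-\frac12\tr(\alpha\beta)$ on $\Lambda^2E$
satisfies
\begin{equation}\label{prod}
\la X\wedge Y,\alpha\ra=\la\alpha X,Y\ra,\qquad
\la[\alpha,\beta],\gamma\ra=\la\alpha,[\beta,\gamma]\ra.
\end{equation}
We write $\alpha_\pm$ for the components of $\alpha$ in the eigenspaces
$\Lambda^2_\pm E$ of the Hodge operator. If $E$ is identified with the
quaternions, then $\Lambda^2_+E$ and $\Lambda^2_-E$ consist of the left and right
multiplications by imaginary quaternions. Hence their non-zero elements are
invertible, $\Lambda^2_-E$ is the commutant of $\Lambda^2_+E$ in $\Lambda^2E$,
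the commutator on $\Lambda^2_+E\cong\RM^3$ is a non-zero multiple of the cross
product, and
\begin{equation}\label{cliff}
\alpha\beta+\beta\alpha=-\la\alpha,\beta\ra\,\Id,
\qquad\forall\alpha,\beta\in\Lambda^2_+E.
\end{equation}
The elements of $\Lambda^2_+E$ of square norm $2$ are the orthogonal complex
structures inducing the given orientation. We call them {\em positive}. The space
$\Lambda^2_+E$ has an orthogonal basis $J_1$, $J_2$, $J_3=J_1J_2$ of such
structures.

\subsection{Curvature, Killing fields and conformal changes}

Throughout, $(M,g)$ is a connected oriented Riemannian 4-manifold, $\n$ is its
Levi-Civita connection, $\R_{X,Y}=[\n_X,\n_Y]-\n_{[X,Y]}$, and $\Sc$ is the
scalar curvature. The curvature operator $\RR(X\wedge Y):=-\R_{X,Y}$ is
symmetric. Its diagonal blocks on $\Lambda^2_\pm M$ are
$\frac{\Sc}{12}\Id+\W^\pm$, where the Weyl tensors $\W^\pm$ are trace-free. Its
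off-diagonal blocks vanish exactly when $g$ is Einstein. The metric is (locally)
conformally flat exactly when $\W^+=\W^-=0$, and it is called half-conformally
flat if one of $\W^\pm$ vanishes.

A Killing vector field $\xi$ preserves $\n$, which means that
\begin{equation}\label{killing}
\n_X(\n\xi)=\R_{X,\xi}.
\end{equation}
In particular, it is determined by the values of $\xi$ and $\n\xi$ at one point.

Finally, the Levi-Civita connection of $\tilde g=e^{2f}g$ on $\T M$ is
\begin{equation}\label{change}
\tilde\n_X=\n_X+X(f)\,\Id+\dd f\wedge X.
\end{equation}

\section{Conformal Killing 2-forms in dimension 4}\label{local}

\begin{defi}[cf.\ \cite{uwe}]
A 2-form $\omega$ is {\em conformal Killing} if there are a 1-form $\eta$ and a
3-form $\beta$ such that $\n_X\omega=X\wedge\eta+X\lrcorner\,\beta$ for all
$X\in\T M$. We denote by $\ck$ the space of these forms, and by $\ck_\pm$ the
subspace of those which are sections of $\Lambda^2_\pm M$.
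\end{defi}

Write $\beta=*\zeta$. Then $X\lrcorner\,\beta=-*(X\wedge\zeta)$, and the equation
becomes
$$\n_X\omega=(X\wedge(\eta-\zeta))_++(X\wedge(\eta+\zeta))_-.$$
Hence $\ck=\ck_+\oplus\ck_-$, and a change of orientation exchanges the two
summands. Moreover, a self-dual form $\omega$ lies in $\ck_+$ if and only if
$\n_X\omega=(X\wedge\xi)_+$ for some vector field $\xi$, or equivalently
\begin{equation}\label{ck}
\la\n_X\omega,\alpha\ra=g(\alpha X,\xi),
\qquad\forall X\in\T M,\ \forall\alpha\in\Lambda^2_+M.
\end{equation}
This relation determines $\xi$, which we call the vector field {\em associated}
to $\omega$.

\begin{lemma}\label{conf}
Let $f$ be a smooth function on $M$.
\begin{enumerate}
\item[(i)] Multiplication of endomorphisms by $e^f$ is an isomorphism from
$\ck_+(g)$ to $\ck_+(e^{2f}g)$.
\item[(ii)] If $J$ is a positive almost complex structure, then
$e^fJ\in\ck_+(g)$ if and only if $(e^{-2f}g,J)$ is K\"ahler.
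\end{enumerate}
\end{lemma}

\begin{proof}
(i) For self-dual $\omega$ and $\alpha$, formulas \eqref{prod} and \eqref{cliff}
give
\begin{align*}
\la X(f)\omega+[\dd f\wedge X,\omega],\alpha\ra
&=g\big((\la\omega,\alpha\ra\Id+[\omega,\alpha])\dd f,X\big)\\
&=-2g(\alpha\omega(\dd f),X)=2g(\alpha X,\omega(\dd f)).
\end{align*}
By \eqref{change}, this means that
$\tilde\n_X(e^f\omega)=e^f\big(\n_X\omega+2(X\wedge\omega(\dd f))_+\big)$. The
conformal change does not affect the bundles of endomorphisms $\Lambda^2_\pm M$,
and it only rescales the endomorphisms $X\wedge Y$. So $\omega\in\ck_+(g)$
implies $e^f\omega\in\ck_+(e^{2f}g)$. The inverse map is obtained from $-f$.

(ii) By (i) we may suppose that $f=0$. A parallel $J$ satisfies \eqref{ck} with
$\xi=0$. Conversely, \eqref{ck} with $\omega=\alpha=J$ gives
$g(JX,\xi)=\frac12X(|J|^2)=0$, so $\xi=0$ and $\n J=0$.
\end{proof}

The next lemma is the only place where we differentiate \eqref{ck}.

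\begin{lemma}\label{key}
Let $\xi$ be associated to $\omega\in\ck_+$, and put $AX:=\n_X\xi$. Then
\begin{equation}\label{id}
\RR([\omega,\alpha])=\alpha A+A^t\alpha,\qquad\forall\alpha\in\Lambda^2_+M.
\end{equation}
\end{lemma}

\begin{proof}
The covariant derivative of \eqref{ck} is
$\la\n^2_{X,Y}\omega,\alpha\ra=g(\alpha Y,AX)$. Therefore
$$\la[\R_{X,Y},\omega],\alpha\ra=g(\alpha Y,AX)-g(\alpha X,AY)
=-g((\alpha A+A^t\alpha)X,Y).$$
By \eqref{prod} and the symmetry of $\RR$, the left hand side is equal to
$$\la\R_{X,Y},[\omega,\alpha]\ra=-\la X\wedge Y,\RR([\omega,\alpha])\ra
=-g(\RR([\omega,\alpha])X,Y),$$
and \eqref{id} follows.
\end{proof}

\begin{cor}\label{weyl}
At every point where $\omega\in\ck_+$ is non-zero, $\W^+$ acts as a scalar on the
plane $\omega^\perp\subset\Lambda^2_+M$.
\end{cor}

\begin{proof}
Write $A=Q+B$ with $Q$ symmetric and $B$ skew-symmetric, so that
$\alpha A+A^t\alpha=\alpha Q+Q\alpha+[\alpha,B_+]$. For self-dual $\beta$,
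\eqref{cliff} gives
$$\la\alpha Q+Q\alpha,\beta\ra=-\tfrac12\tr\big(Q(\alpha\beta+\beta\alpha)\big)
=\tfrac12(\tr Q)\la\alpha,\beta\ra.$$
The self-dual part of \eqref{id} is thus
$$\big(\tfrac{\Sc}{12}\Id+\W^+\big)[\omega,\alpha]
=\tfrac12(\tr Q)\,\alpha+[\alpha,B_+].$$
For $\alpha=\omega$ the left hand side vanishes, and the two terms on the right
are orthogonal. Hence $\tr Q=0$ and $B_+=-\lambda\omega$ for some
$\lambda\in\RM$. For arbitrary $\alpha$, the right hand side is then
$\lambda[\omega,\alpha]$, and the commutators $[\omega,\alpha]$ fill out
$\omega^\perp$.
\end{proof}

\begin{prop}\label{einstein}
Suppose that $g$ is Einstein and $\W^+=0$.
\begin{enumerate}
\item[(i)] If $\xi$ is associated to $\omega\in\ck_+$, then $\xi$ is a Killing
field and $(\n\xi)_+=-\frac{\Sc}{12}\omega$.
\item[(ii)] If $\Sc\ne0$, then $\omega\mapsto\xi$ is an isomorphism from $\ck_+$
onto the space of Killing fields.
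\end{enumerate}
\end{prop}

\begin{proof}
(i) Here $\RR=\frac{\Sc}{12}\Id$ on $\Lambda^2_+M$. In terms of
$C:=A+\frac{\Sc}{12}\omega$, equation \eqref{id} therefore reads
$\alpha C+C^t\alpha=0$, that is,
$$J_iCJ_i^{-1}=-C^t,\qquad i=1,2,3.$$
Comparing two of these equations, we see that $C$ commutes with
$J_j^{-1}J_i=\pm J_k$ whenever $\{i,j,k\}=\{1,2,3\}$. So $C$ commutes with
$\Lambda^2_+M$, and the equations become $C=-C^t$. Thus $C\in\Lambda^2_-M$, which
is the assertion.

(ii) The map is injective by (i). Given a Killing field $\xi$, put
$\omega:=-\frac{12}{\Sc}(\n\xi)_+$. Since $\Sc$ is constant, \eqref{killing}
gives $\n_X\omega=\frac{12}{\Sc}(\RR(X\wedge\xi))_+=(X\wedge\xi)_+$.
\end{proof}

\begin{cor}\label{flat}
If $M$ is simply connected and conformally flat, then
$\dim\ck_+=\dim\ck_-=10$.
\end{cor}

\begin{proof}
On a non-empty connected open subset $U$ of the round sphere $\mathbb{S}^4$, each
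Killing field is the restriction of a unique element of $\mathfrak{so}(5)$.
Proposition \ref{einstein} thus gives isomorphisms
$\ck_+(U)\cong\mathfrak{so}(5)$, compatible with restrictions. As $M$ is locally
conformal to $\mathbb{S}^4$, Lemma \ref{conf}(i) shows that the local solutions
of \eqref{ck} on $M$ form a locally constant sheaf of rank 10. This sheaf is
constant because $M$ is simply connected. The same holds for the opposite
orientation.
\end{proof}

\section{(Half-)conformally flat Lie groups of dimension 4}

We now state the results of \cite{maier} and \cite{ds} that we need. All metrics
on Lie groups in this section are left invariant.

\subsection{The conformally flat groups}

\begin{theorem}[Maier \cite{maier}]\label{listflat}
The metric Lie algebra of a conformally flat $4$-dimensional Lie group is
homothetic to one of the following orthogonal semidirect products:
\begin{itemize}
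\item $\RM\ltimes\mathfrak{su}(2)$, with an $\mathrm{ad}$-invariant scalar
product on $\mathfrak{su}(2)$;
\item $\RM\ltimes\RM^3$, where a unit vector acts by $\Id+B$ with
$B\in\mathfrak{so}(3)$;
\item $\RM^2\ltimes\CM$, where an orthonormal basis acts by $1+ia$ and $ib$, with
$a,b\in\RM$;
\item $\RM^2\ltimes\CM$, where an orthonormal basis acts by $ic$ and $0$, with
$c\in\{0,1\}$.
\end{itemize}
\end{theorem}

This is the list of \cite[Section 4.1]{abm}. The last item consists of the flat
algebras $\RM\times\mathfrak{e}(2)$ and $\RM^4$; the abelian one has to be added
to the list printed there.

\subsection{The half-conformally flat groups}

For $a,b\in\RM$, let $\mathfrak{g}(a,b)$ be the metric Lie algebra with oriented
orthonormal basis $e_1,\dots,e_4$, in which $[e_2,e_4]=[e_3,e_4]=0$ and
\begin{align*}
[e_1,e_2]&=ae_2-be_3,& [e_1,e_3]&=be_2+ae_3,\\
[e_1,e_4]&=2ae_4,& [e_2,e_3]&=-e_4.
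\end{align*}
Let $G(a,b)$ be the corresponding simply connected Riemannian Lie group. Changing
the sign of $e_1$ changes the sign of $(a,b)$, so we always assume $a\ge0$.

\begin{theorem}[De Smedt and Salamon {\cite[Sections 1--3]{ds}}]\label{listhalf}
\mbox{}
\begin{enumerate}
\item[(i)] The metric Lie algebra of a $4$-dimensional Lie group with $\W^+=0$
and $\W^-\ne0$ is homothetic to $\mathfrak{g}(1,b)$ or
$\mathfrak{g}(\frac12,b)$ for some $b$.
\item[(ii)] On $G(a,b)$, the matrix of $\W^\pm$ is $(1\mp a)(1\mp2a)$ times a
fixed non-zero matrix.
\item[(iii)] For $a>0$, the manifold $G(a,b)$ is isometric to $G(a,0)$. The
manifold $G(\frac12,0)$ is the complex hyperbolic plane.
\end{enumerate}
\end{theorem}

The parameters of \cite{ds} are $k=1/a$ and $\lambda=b/a$; part (ii) extends to
$a=0$ by continuity.

An {\em invariant conformally K\"ahler structure} $(\Omega,\theta)$ on a simply
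connected Riemannian Lie group consists of the fundamental form $\Omega$ of a
left invariant, orthogonal, integrable complex structure $J$, and a closed 1-form
$\theta$ with $\dd\Omega=\theta\wedge\Omega$. If we write $\theta=2\,\dd f$,
these conditions say precisely that $(e^{-2f}g,J)$ is K\"ahler. We repeat the
following short verification from \cite[Lemma 4.1]{abm}, correcting a sign in
$\theta$.

\begin{lemma}\label{examples}
The group $G(a,b)$ has an invariant conformally K\"ahler structure compatible
with each of its two orientations.
\end{lemma}

\begin{proof}
For $\e=\pm1$ consider $\Omega_\e:=e_{14}+\e e_{23}\in\Lambda^2_\e$, where
$e_{ij}:=e_i\wedge e_j$. The corresponding almost complex structure is
integrable, since its $(0,1)$-vectors are spanned by $e_1+ie_4$ and
$e_2+i\e e_3$, whose bracket is $(a+i\e b)(e_2+i\e e_3)$. Moreover $\dd e_1=0$,
$\dd e_{14}=-e_1\wedge e_{23}$ and $\dd e_{23}=-2a\,e_1\wedge e_{23}$. Hence
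$\dd\Omega_\e=-(\e+2a)\,e_1\wedge\Omega_\e$.
\end{proof}

\section{Conformal Killing 2-forms on 4-dimensional Lie groups}

From now on $G$ is an oriented simply connected 4-dimensional Lie group with a
left invariant metric $g$. By homogeneity, each of $\W^\pm$ vanishes either
everywhere or nowhere.

\begin{prop}\label{line}
\mbox{}
\begin{enumerate}
\item[(i)] If $(\Omega,\theta)$ is a positive invariant conformally K\"ahler
structure and $2\,\dd f=\theta$, then $e^f\Omega\in\ck_+$.
\item[(ii)] If $\W^+\ne0$ and $\ck_+\ne0$, then such a structure exists, and
$\ck_+=\RM\,e^f\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from Lemma \ref{conf}(ii).

For (ii), apply Corollary \ref{weyl} at a point where some element of $\ck_+$ is
non-zero. As $\W^+$ is symmetric, trace-free and non-zero, its eigenvalues are
$\mu,\mu,-2\mu$ with $\mu\ne0$. As $\W^+$ is left invariant, its simple
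eigenspace is spanned everywhere by a left invariant positive almost complex
structure $J$. By Corollary \ref{weyl} again, {\em every} $\omega\in\ck_+$ is of
the form $uJ$, with $u=\frac12\la\omega,J\ra$ smooth. (At the zeros of $\omega$
this holds trivially.)

Fix a left invariant positive almost complex structure $I$ orthogonal to $J$.
Taking $\alpha=J$ and $\alpha=I$ in \eqref{ck}, we get
$$2X(u)=g(JX,\xi),\qquad u\,\la\n_YJ,I\ra=g(IY,\xi).$$
The right hand sides agree when $Y=I^{-1}JX$. Consequently
$$2\,\dd u=u\,\theta,\qquad\text{where}\quad
\theta(X):=\la\n_{I^{-1}JX}J,I\ra.$$
The 1-form $\theta$ is left invariant and does not depend on $\omega$. Along any
path this is a linear ordinary differential equation for $u$, so $u$ vanishes
identically if it vanishes at one point. Hence $\ck_+$ is a line, spanned by
$e^fJ$ for some function $f$ with $2\,\dd f=\theta$. By Lemma \ref{conf}(ii),
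$(e^{-2f}g,J)$ is K\"ahler.
\end{proof}

\begin{theorem}[Andrada, Barberis and Moroianu \cite{abm}]\label{main}
Suppose that $\ck\ne0$. After a change of orientation if necessary, exactly one
of the following holds.
\begin{enumerate}
\item The metric is conformally flat, the metric Lie algebra is one of those in
Theorem \ref{listflat}, and $\dim\ck=20$.
\item We have $\W^+=0$ and $\W^-\neq0$, and $(G,g)$ is homothetic to some
$G(\frac12,b)$ or $G(1,b)$. Every $G(\frac12,b)$ is isometric to the complex
hyperbolic plane and satisfies $\dim\ck_+=8$, $\dim\ck_-=1$. Every $G(1,b)$
satisfies $\dim\ck_+\ge1$, $\dim\ck_-=1$.
\item The metric is not half-conformally flat, there is a positive invariant
conformally K\"ahler structure $(\Omega,\theta)$, and $\ck_+=\RM\,e^f\Omega$,
where $\dd f=\frac\theta2$. Furthermore, $\dim\ck_-=1$ if there is also an
invariant conformally K\"ahler structure for the opposite orientation, and
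$\ck_-=0$ otherwise. The first alternative occurs for all $G(a,b)$ with
$a\notin\{\frac12,1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The three cases are distinguished by how many of $\W^+$, $\W^-$ vanish, so they
exclude each other.

If both vanish, Theorem \ref{listflat} and Corollary \ref{flat} give (1).

If exactly one vanishes, orient $G$ so that it is $\W^+$. By Theorem
\ref{listhalf}, the groups of this kind are exactly the $G(\frac12,b)$ and
$G(1,b)$, up to homothety. For each of them, Lemma \ref{examples} and Proposition
\ref{line}(i) show that $\ck_+$ and $\ck_-$ are non-zero. Since $\W^-\ne0$,
Proposition \ref{line}(ii) for the opposite orientation gives $\dim\ck_-=1$. By
Theorem \ref{listhalf}(iii), $G(\frac12,b)$ is the complex hyperbolic plane. It
is Einstein with $\Sc<0$, and its algebra of Killing fields is
$\mathfrak{su}(2,1)$. So $\dim\ck_+=8$ by Proposition \ref{einstein}, which
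proves (2).

If neither vanishes, orient $G$ so that $\ck_+\ne0$. Then Proposition \ref{line},
applied to both orientations, gives (3). The assertion about $G(a,b)$ follows
from Theorem \ref{listhalf}(ii) and Lemma \ref{examples}.
\end{proof}

We end by replacing the inequality in case (2) with the exact value. Let
$t:G(1,0)\to\RM$ be the homomorphism with $\dd t=e_1$. We use an observation of
Barberis, proved also in \cite[Section 4]{ds}: the metric $h:=e^{3t}g$ on
$G(1,0)$ is hyperk\"ahler with respect to the left invariant positive complex
structures $J_1,J_2,J_3$.

\begin{prop}\label{six}
On $G(1,b)$ one has $\dim\ck_+=6$.
\end{prop}

\begin{proof}
By Theorem \ref{listhalf}(iii) and Lemma \ref{conf}(i) we may work on $G(1,0)$
with the metric $h$, which is Ricci-flat and has $\W^+=0$. Let $\mathfrak{k}$ be
the space of Killing fields $\xi$ of $h$ with $(\n\xi)_+=0$. These are exactly
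the Killing fields preserving $J_1,J_2,J_3$.

By Proposition \ref{einstein}(i), $\omega\mapsto\xi$ maps $\ck_+$ to
$\mathfrak{k}$. Its kernel is the 3-dimensional space of parallel self-dual
forms. Surjectivity comes from the hyperk\"ahler moment map \cite{hklr}. Indeed,
any $\xi\in\mathfrak{k}$ preserves the three K\"ahler forms, so the 1-forms
$h(J_i\,\cdot\,,\xi)$ are closed. Writing them as $2\,\dd u_i$, we see that
$\omega:=\sum_iu_iJ_i$ solves \eqref{ck}. Thus $\dim\ck_+=3+\dim\mathfrak{k}$.

Left translations by the 3-dimensional subgroup $\ker t$ preserve $h$ and the
$J_i$, so $\dim\mathfrak{k}\ge3$. On the other hand, $|\W^-|_h$ is a non-zero
constant multiple of $e^{-3t}$, so $\dd t(\xi)=0$ for every $\xi\in\mathfrak{k}$.
Suppose that $\xi$ vanishes at a point $p$. Differentiating gives
$\dd t(\n_X\xi)=0$ for all $X\in\T_pG$. The anti-self-dual endomorphism
$(\n\xi)_p$ is then not invertible, hence zero, and therefore $\xi=0$. So
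evaluation at $p$ embeds $\mathfrak{k}$ into $\ker(\dd t)_p$, and
$\dim\mathfrak{k}=3$.
\end{proof}

\end{document}
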